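\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\fus{\circledast}
\def\ifd{{\bf D}(G)}
\def\G{{\cal G}}
\def\C{{\cal C}}
\def\bR{{\mathbb R}}
\def\jp{\frac{1}{2}}
\def\Ad{{\rm Ad}}
\def\wh{\widehat}
\def\tS{\widetilde\Sigma}
\def\noi{\noindent}

\begin{document}

\vspace*{0.5cm}
\begin{center}
{\Large\bf Area bookkeeping of flat connections\\[1mm] and WZNW defects}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.2cm}

\begin{abstract}
We give a direct and elementary proof of Klim\v c\'\i k's description of the
moduli space of flat connections on a surface with handles, boundaries and
Wilson lines as a reduced quasi-Hamiltonian fusion product. Evaluated on two
tangent vectors, the Atiyah--Bott form is the area of a closed curve in a
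finite-dimensional vector space. The fused form is the area of the curve
obtained by straightening some of its arcs. One integration by parts shows that
the two areas agree.
\end{abstract}

\section{Introduction}

Phase spaces of the WZNW model have long been known to be moduli spaces of flat
connections. The closed string corresponds to the annulus \cite{EMSS}, the open
string to the disc with two Wilson lines \cite{GTT}, and a defect adds one more
Wilson line \cite{Sa}. When written in terms of holonomies, the symplectic forms
of these spaces contain many cross-terms.

\medskip

\noi For closed surfaces with Wilson lines, Alekseev, Malkin and Meinrenken
\cite{AMM} organized such terms by means of the fusion product $\fus$. A Wilson
line contributes a conjugacy class $\C$ and a handle contributes the internally
fused double $\ifd$. Klim\v c\'\i k \cite{K} then showed that a boundary
contributes the phase space $W$ of the chiral WZNW model. His main result
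(Theorem 5 of \cite{K} and its Corollary) is that, for $n$ boundaries, $m$ Wilson
lines and $k$ handles,
\be
M_{nmk}\cong\bigl(\underbrace{W^-\fus\dots\fus W^-}_{n}\fus\,
\C_1^-\fus\dots\fus\C_m^-\fus
\underbrace{\ifd\fus\dots\fus\ifd}_{k}\bigr)_e .
\label{main}
\ee

\noi The proof in \cite{K} makes a round trip through finite dimensions. The
equivalence theorem \cite[Theorem 8.3]{AMM} replaces the moduli space, which is a
Hamiltonian loop group space, by a quasi-Hamiltonian space. The latter is
identified with a fusion product of doubles by \cite[Theorem 9.3]{AMM}. Theorem 3
of \cite{K}, extended to several copies of the group, then inverts the
equivalence at each boundary.

\medskip

\noi Parts of this route have been streamlined. Loizides, Meinrenken and Song
\cite{LMS} formulate the equivalence theorem as a Morita equivalence given by a
path space. The shortest computation known to us of the Atiyah--Bott form in terms
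of holonomies is that of \v Severa \cite{Se}; see also \cite{Me} for a recent
account of the finite-dimensional theory. \v Severa integrates the curvature of a
connection with an infinite-dimensional structure group, namely a central
extension of a group of $G$-valued maps by closed two-forms. He imposes Lagrangian
boundary conditions. To reach (\ref{main}) by his method, one must also compute
the holonomy of the extended connection along a free boundary.

\medskip

\noi Our aim is to prove (\ref{main}) with none of this machinery. We use no
equivalence theorem, no intermediate moduli space, no central extension and none
of the quasi-Hamiltonian axioms. The isomorphism is written down explicitly. A
pair of tangent vectors then determines a map $U$ from a fundamental polygon $P$
to the vector space $\G\oplus\G$, where $\G={\rm Lie}(G)$, and the comparison of
the two-forms reads
\be
\hbox{Atiyah--Bott form}\ =\ \hbox{area of }U(\partial P)\ =\
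\hbox{area of }U'(\partial P)\ =\ \hbox{fused form}.
\label{chain}
\ee
Here $U'$ is $U$ straightened along the cuts. The first equality is the Stokes
theorem, the second is an integration by parts, and the third is the shoelace
formula for area.

\medskip

\noi Several ingredients are borrowed. Trivializing the connection on a polygon
and applying the Stokes theorem is the first step of both \cite{AM} and
\cite{AMM}. The components of $U$ are Eichler integrals, as used in the
non-abelian Riemann bilinear relations (see \cite{T}), and the area of our basic
triangle is the antisymmetrized cup product of \cite{Go,GHJW}. From \cite{Se} we
take the ideas of fusing arbitrary pairs of a map and a two-form, and of
discarding the contributions of the cuts. Our straightening is an elementary
counterpart of the latter. What we add is the observation that every term in
(\ref{main}), including the chiral WZNW form with its boundary term, is a piece
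of one area, and the direct proof that results.

\medskip

\noi Section 2 defines the right-hand side of (\ref{main}) and Section 3 expresses
its two-form as an area. Section 4 defines the left-hand side and proves the
formula. Section 5, which is not needed for the proof, reads off the cross-terms
of the WZNW defects.

\section{Quasi-Hamiltonian building blocks}

Let $G$ be a compact, simple, connected and simply connected Lie group, and let
$(.,.)$ be the Killing--Cartan form on $\G$. We use matrix notation. The
differential on a surface is $d$ and the differential on a space of fields is
$\delta$. Two $\G$-valued one-forms are paired by
$(\phi,\chi)(X,Y)=(\phi(X),\chi(Y))-(\phi(Y),\chi(X))$. For $G$-valued functions
$g,h$ we set
\be
B(g,h):=\jp(g^{-1}\delta g,\delta h\,h^{-1}).
\ee
A quasi-Hamiltonian space is a $G$-space with an equivariant $G$-valued moment map
$\mu$ and an invariant two-form $\Omega$, subject to axioms that we shall not
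need. The following three examples occur in (\ref{main}).

\begin{itemize}
\item The {\it chiral WZNW space} $W$ \cite{Ga,K} is the set of smooth
$l:\bR\to G$ such that $l(\sigma+2\pi)=l(\sigma)M$ for some constant $M\in G$,
the monodromy. The action is $l\mapsto lh^{-1}$, the moment map is $M^{-1}$, and
\be
\Omega_W=\jp\int_0^{2\pi}\bigl(l^{-1}\delta l,\partial_\sigma(l^{-1}\delta l)\bigr)
d\sigma+\jp\bigl(\delta l\,l^{-1}\vert_0,\delta l\,l^{-1}\vert_{2\pi}\bigr).
\label{W}
\ee

\item The {\it conjugacy class} $\C$ of $e^{2\pi\xi}$, $\xi\in\G$, carries the
conjugation action. At $f=he^{2\pi\xi}h^{-1}$ the moment map is $f$, and
\be
\Omega_\C=\jp\bigl(h^{-1}\delta h,e^{-2\pi\xi}\,h^{-1}\delta h\,e^{2\pi\xi}\bigr).
\label{C}
\ee

\item The {\it internally fused double} $\ifd$ is $G\times G$ with simultaneous
conjugation. At $(a,b)$ the moment map is $[a,b]=aba^{-1}b^{-1}$, and
\be
\Omega_{\bf D}=B(a,b)+B(a^{-1},b^{-1})+B(ab,a^{-1}b^{-1}).
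\label{D}
\ee
\end{itemize}

\noi There are also three operations \cite{AMM}. The superscript $^-$ replaces
$(\mu,\Omega)$ by $(\mu^{-1},-\Omega)$. The {\it fusion product} of two spaces is
their Cartesian product, with the diagonal action and with the pair
\be
(\mu_1,\Omega_1)\fus(\mu_2,\Omega_2):=
\bigl(\mu_1\mu_2,\ \Omega_1+\Omega_2+B(\mu_1,\mu_2)\bigr).
\label{fusion}
\ee
We apply this rule to any pairs consisting of a $G$-valued function and a
two-form. Finally, the subscript $e$ denotes the {\it reduction} $\mu^{-1}(e)/G$.
Its two-form pulls back to the restriction of $\Omega$ to $\mu^{-1}(e)$.

\section{Contour equivalent of a fusion product}

An identity between two-forms can be tested on smooth families with two
parameters $s,t$. We therefore let all fields depend on $s,t$, and we identify a
two-form with its value on $(\partial_s,\partial_t)$ at $s=t=0$.

\medskip

\noi Equip $V=\G\oplus\G$ with the $\Ad$-invariant antisymmetric form
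$$
\langle p,q\rangle=\jp\bigl((p_1,q_2)-(p_2,q_1)\bigr).
$$
The {\it area} of a piecewise smooth path $c$ in $V$ is
$S(c)=\int\langle c,dc\rangle$. The straight segment from $p$ to $q$ has area
$\langle p,q\rangle$.

\medskip

\noi A family $g(s,t)\in G$ defines a point of $V$ and an affine transformation of
$V$:
$$
\wh g:=(\partial_sg\,g^{-1},\partial_tg\,g^{-1}),\qquad
g\cdot p:=\wh g+\Ad_g\,p\qquad(\hbox{at }s=t=0).
$$
The Leibniz rule says that $\wh{gh}=g\cdot\wh h$, and hence that
$(gh)\cdot p=g\cdot(h\cdot p)$. By $\Ad$-invariance, we have
\be
\langle\wh g,\wh{gh}\rangle=\langle\wh g,\Ad_g\wh h\rangle=B(g,h)
\label{triangle}
\ee
and, for a path $c$ from $p$ to $q$,
\be
S(g\cdot c)=\int\langle\wh g+\Ad_g\,c,\Ad_g\,dc\rangle
=S(c)+\langle\wh g,\Ad_g(q-p)\rangle.
\label{move}
\ee

\noi{\bf Definition}: {\it A contour of the pair $(\mu,\Omega)$ is a path in $V$
from $0$ to $\wh\mu$ whose area is $\Omega$.}

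\medskip

\noi{\bf Theorem 1}: {\it
\begin{enumerate}
\item[{\rm(i)}] If $c_1,c_2$ are contours of $(\mu_1,\Omega_1)$ and
$(\mu_2,\Omega_2)$, then $c_1$ followed by $\mu_1\cdot c_2$ is a contour of their
fusion product.
\item[{\rm(ii)}] The broken line through $0$, $\wh a$, $\wh{ab}$,
$\wh{aba^{-1}}$, $\wh{[a,b]}$ is a contour of $\ifd$.
\item[{\rm(iii)}] For $l\in W$ with monodromy $M$, put
$w(\sigma)=\wh{l(\sigma)^{-1}}$. The path that goes straight from $0$ to
$w(2\pi)$, follows $w$ backwards to $w(0)$, and goes straight to $\wh M$ is a
contour of $W^-$.
\end{enumerate}}

\begin{proof}
(i) The path $\mu_1\cdot c_2$ runs from $\wh{\mu_1}$ to $\wh{\mu_1\mu_2}$. By
(\ref{move}) and (\ref{triangle}), its area is $\Omega_2+B(\mu_1,\mu_2)$.

\medskip

\noi(ii) The segment from $0$ to $\wh g$ is a contour of $(g,0)$. By (\ref{D}),
the pair of $\ifd$ is
$\bigl((a,0)\fus(b,0)\bigr)\fus\bigl((a^{-1},0)\fus(b^{-1},0)\bigr)$. Now apply (i).

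\medskip

\noi(iii) The moment map of $W^-$ is $M=l(0)^{-1}l(2\pi)$, and
$w=-(l^{-1}\partial_sl,l^{-1}\partial_tl)$. The first segment has area zero. The
curved part has area $-\int_0^{2\pi}\langle w,\partial_\sigma w\rangle d\sigma$,
which is minus the first term of (\ref{W}). By (\ref{triangle}), the last segment
has area $B(l(0)^{-1},l(2\pi))$, which is minus the second term.
\end{proof}

\section{Flat connections and the derivation of (\ref{main})}

Let $\Sigma$ be a compact connected oriented surface with $k$ handles and $N$
boundary circles. As in \cite{AMM,K}, the parameter $\sigma\in\bR/2\pi{\mathbb Z}$
on each circle runs against the induced orientation. A smooth
$A\in\Omega^1(\Sigma,\G)$ is flat if $dA+A^2=0$, and a smooth $g:\Sigma\to G$ acts
by $A\mapsto gAg^{-1}-dg\,g^{-1}$. The moduli space $M(\Sigma)$ is the quotient of
the set of flat connections by the group $G_\partial$ of those $g$ that equal $e$
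on $\partial\Sigma$. Its symplectic form \cite{AB,Don} is induced by
\be
\omega(\partial_s,\partial_t)=
\int_\Sigma(\partial_sA\stackrel{\wedge}{,}\partial_tA).
\label{AB}
\ee
The remaining gauge transformations give an action of one loop group $LG$ for each
circle. In the normalization (\ref{AB}), its moment map is the restriction of $A$
to that circle.

\medskip

\noi A Wilson line with holonomy in the class $\C$ of $e^{2\pi\xi}$ is a circle at
which this action is symplectically reduced. That is, we require $A=\xi\,d\sigma$
on the circle and divide by the stabilizer of $\xi\,d\sigma$ in $LG$. Taking
$N=n+m$ and reducing at the last $m$ circles, with the classes $\C_1,\dots,\C_m$,
defines $M_{nmk}$.

\medskip

\noi Both sides of (\ref{main}) are thus quotients of level sets. By an
{\it isomorphism} we mean a bijection of the quotients such that it and its inverse
are locally induced by smooth maps of the level sets preserving the two-forms. When
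the quotients are manifolds, as they are for $n\geq1$, this is a
symplectomorphism. The definition also covers the singular spaces that occur for
$n=0$, where maps and forms are tested on smooth families.

\medskip

\noi{\bf Theorem 2}: {\it There is an isomorphism
\be
M(\Sigma)\cong\bigl(\underbrace{W^-\fus\dots\fus W^-}_{N}\fus
\underbrace{\ifd\fus\dots\fus\ifd}_{k}\bigr)_e
\label{free}
\ee
under which the $j$-th loop group acts by $l_j\mapsto gl_j$, with moment map
$-\partial_\sigma l_j\,l_j^{-1}d\sigma$.}

\begin{proof}
For the closed sphere both sides are points, so we exclude that case. Choose an
interior base point. Cut $\Sigma$ along the standard loops $\alpha_i,\beta_i$ and
along arcs from the base point to the points $\sigma=0$ of the circles. The result
is a polygon $P$ whose oriented boundary is
\be
\gamma_1\cdots\gamma_N\,[\alpha_1,\beta_1]\cdots[\alpha_k,\beta_k].
\label{word}
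\ee
Paths are read from left to right. The loop $\gamma_j$ goes out along the $j$-th
arc, round the circle with $\sigma$ decreasing, and back along the arc. These loops
generate $\Pi=\pi_1(\Sigma)$, with (\ref{word}) as the only relator.

Let $\tS$ be the universal cover, with base point $o$. The group $\Pi$ acts on it
so that the lift of a loop $\gamma$ from $o$ ends at $\gamma o$. We lift $P$ so
that its boundary starts at $o$. We lift the $j$-th circle to $x_j:\bR\to\tS$ so
that the $j$-th arc, lifted from $o$, ends at $x_j(2\pi)$. Then
$x_j(\sigma)=\gamma_jx_j(\sigma+2\pi)$.

\medskip

\noi{\it Step 1: the bijection.} The flat connections are exactly the forms
$A=\psi^{-1}d\psi$, where $\psi:\tS\to G$ is smooth and satisfies
\be
\psi(\gamma x)=\rho(\gamma)\psi(x)
\label{dev}
\ee
for some homomorphism $\rho:\Pi\to G$. The connection determines $\psi$ up to
$\psi\mapsto h\psi$ with $h\in G$, and gauge transformations act by
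$\psi\mapsto\psi g^{-1}$. Define $z(\psi)=(l_j,a_i,b_i)$ by
\be
l_j(\sigma)=\psi(x_j(\sigma))^{-1},\qquad a_i=\rho(\alpha_i),\qquad
b_i=\rho(\beta_i).
\label{map}
\ee
Then $l_j\in W$ has monodromy $M_j=\rho(\gamma_j)$. By (\ref{word}), the point
$z(\psi)$ lies in the unit level of the fused moment map,
$$
Z=\bigl\{(l_j,a_i,b_i)\ :\ M_1\cdots M_N[a_1,b_1]\cdots[a_k,b_k]=e\bigr\}.
$$

Conversely, a point of $Z$ determines a homomorphism $\rho$. The maps $\psi$
satisfying (\ref{dev}) are the sections of the principal bundle
$E_\rho=(\tS\times G)/\Pi$ over $\Sigma$, and the $l_j$ prescribe a section over
$\partial\Sigma$. This section extends to $\Sigma$, because the base has dimension
two and the fibre is connected and simply connected. Hence $z$ is onto. If
$z(\psi)=z(\psi')$, then $\psi'^{-1}\psi$ is $\Pi$-invariant and equals $e$ on the
boundary. So the fibres of $z$ are the $G_\partial$-orbits. The action
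$\psi\mapsto h\psi$ becomes the diagonal action on $Z$, and we obtain a bijection
$M(\Sigma)\to Z/G$. The formulae for the loop group actions and for the boundary
values of $A$ follow at once from (\ref{map}).

\medskip

\noi{\it Step 2: smoothness.} With the normalization $\psi(o)=e$, the point
$z(\psi)$ depends smoothly on $A$, since it is found by solving linear ordinary
differential equations. For the converse, fix $\psi_0$, with homomorphism $\rho_0$.
If $N\geq1$, let $O$ be a ball about $\rho_0$ in ${\rm Hom}(\Pi,G)=G^{2k+N-1}$. If
$N=0$, let $O$ be the parameter ball of any smooth family through $\rho_0$. The
$E_\rho$ form a principal bundle over $O\times\Sigma$. Parallel transport along the
radii of $O$, for any connection, extends $\psi_0$ to a smooth family $\psi_\rho$.

For a point of $Z$ near $z(\psi_0)$, the loops $l_j\,\psi_\rho(x_j)$ are close to
$e$, so they have smooth logarithms $\zeta_j$. Put $g=\exp(\chi\zeta_j)$ on a
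collar of the $j$-th circle and $g=e$ elsewhere, where $\chi$ is a fixed cut-off
function equal to $1$ on $\partial\Sigma$. Then $\psi_\rho g^{-1}$ is a smooth
local right inverse of $z$.

\medskip

\noi{\it Step 3: the two-forms.} Let $\psi$ depend on $s,t$, and define
$U=(u,v):\tS\to V$ by $U(x)=\wh{\psi(x)}$. Differentiating $A=\psi^{-1}d\psi$ gives
$\partial_sA=\psi^{-1}(du)\psi$ and $\partial_tA=\psi^{-1}(dv)\psi$. By the Stokes
theorem,
\be
\omega=\int_P(du\stackrel{\wedge}{,}dv)=\oint_{\partial P}\langle U,dU\rangle
=S(U(\partial P)).
\label{one}
\ee

By (\ref{dev}), $U$ is equivariant: $U(\gamma x)=\rho(\gamma)\cdot U(x)$. Define a
second map $U'$ on the lifted circles and cuts as follows. On the circles $U'=U$.
At the points $\gamma o$ we put $U'(\gamma o)=\rho(\gamma)\cdot0$. Along each cut
we interpolate linearly, in a parameter fixed on $\Sigma$. Affine maps respect
linear interpolation, so $U'$ is equivariant too. Since
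$\oint_{\partial P}d\langle U,U'\rangle=0$, we have
\be
S(U(\partial P))-S(U'(\partial P))
=\oint_{\partial P}\langle U-U',d(U+U')\rangle=0.
\label{two}
\ee
To see the last equality, note that the translations drop out of both $U-U'$ and
$d(U+U')$. The integrand is therefore $\Pi$-invariant. It vanishes on the circles,
and $\partial P$ runs over each cut once in each direction.

Finally, $U'$ maps the lift of $\gamma_j$ from $o$ to the contour of Theorem
1(iii) for $l_j$. It maps the lift of $[\alpha_i,\beta_i]$ from $o$ to the contour
of Theorem 1(ii) for $(a_i,b_i)$. In $\partial P$, each of these lifts is
translated by the product of the loops that precede it in (\ref{word}). By
equivariance and Theorem 1(i), $U'(\partial P)$ is a contour of the whole fusion
product. Its area is thus the fused form $\Omega$, and (\ref{one}) and (\ref{two})
give $\omega=z^*\Omega$.
\end{proof}

\noi{\bf Corollary}: {\it The isomorphism {\rm(\ref{main})} holds for all
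$n,m,k\geq0$ and all conjugacy classes $\C_1,\dots,\C_m$. The $n$ loop group
actions and their moment maps are those of Theorem 2.}

\begin{proof}
Take $N=n+m$ in Theorem 2 and consider one of the last $m$ circles. The condition
$A=\xi\,d\sigma$ reads $-\partial_\sigma l\,l^{-1}=\xi$, that is,
$$
l(\sigma)=e^{-\sigma\xi}h^{-1},\qquad h\in G.
$$
The moment map of $W$ sends this $l$ to $f=he^{2\pi\xi}h^{-1}$. The map
$l\mapsto f$ is $G$-equivariant, is onto $\C$, and has smooth local sections. Two
solutions $l,l'$ give the same $f$ exactly when $l'l^{-1}$ is periodic. This says
that they differ by an element of $LG$, which then stabilizes $\xi\,d\sigma$. So
the reduction replaces the factor $W$ by $\C$, with the same moment map.

Moreover, $l^{-1}\delta l=-\delta h\,h^{-1}$ does not depend on $\sigma$, so the
integral in (\ref{W}) vanishes. Since
$\delta l\,l^{-1}=-e^{-\sigma\xi}h^{-1}\delta h\,e^{\sigma\xi}$, the remaining term
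of (\ref{W}) is (\ref{C}). The fusion terms depend only on the moment maps and are
unchanged. Thus each of the last $m$ factors $W^-$ in (\ref{free}) becomes the
corresponding $\C_i^-$.
\end{proof}

\noi{\bf Remark}: {\footnotesize Step 3 applies to every family $\psi$, without
any normalization. In the identity $\omega=z^*\Omega$, the left side depends only
on $A$ and the right side only on $z(\psi)$. The proof therefore also shows that
$\omega$ descends to $M(\Sigma)$ and that $\Omega$ descends to $Z/G$. The
closedness and non-degeneracy of the Atiyah--Bott form on the moduli space are
classical \cite{AB,Don}. We have not used them, and the isomorphism transfers them
to the reduced fusion product.}

\section{Polygons of defects}

Consider a fusion product with moment maps $\mu_1,\dots,\mu_J$, restricted to its
unit level, and put $K_i=\mu_1\cdots\mu_i$. The sum of its cross-terms is the
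two-form of $(\mu_1,0)\fus\dots\fus(\mu_J,0)$. By Theorem 1(i), this is the area of
the closed polygon with vertices $0,\wh{K_1},\dots,\wh{K_J}=0$. By (\ref{move}) and
(\ref{triangle}), the triangle with vertices $\wh{K_{i-1}},\wh{K_i},\wh{K_{i+1}}$
has area $B(\mu_i,\mu_{i+1})$. This accounts for the cross-terms listed in
\cite[Section 6]{K}. Below, $\mu_l,\mu_r$ are the inverse monodromies of
$l,r\in W$, and $f_i\in\C_i$.

\begin{enumerate}
\item {\it Bulk model.} For $W\fus W^-$ the polygon has two sides and no area, so
there is no cross-term.

\item {\it Bulk model with one defect, and the open string.} The polygon is a
triangle. Its area is $B(\mu_l,\mu_r^{-1})$ for $W\fus W^-\fus\C_1$, and
$B(f_1^{-1},\mu_l)$ for $\C_2\fus\C_1^-\fus W$.

\item {\it Bulk model with two defects, and the open string with one defect.} The
polygon is a quadrilateral, which we cut along the diagonal from $0$ to
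$\wh{K_2}$. Its area is $B(\mu_l,\mu_r^{-1})+B(f_1,f_2)$ for
$W\fus W^-\fus\C_1\fus\C_2$, and $B(f_1^{-1},f_2)+B(\mu_l,f_3)$ for
$\C_1^-\fus\C_2\fus W\fus\C_3$.
\end{enumerate}

\end{document}
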